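\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\nn}{{\mathfrak n}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\begin{document}
\title{Balanced matroids need not be K-stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
C.~Tian asked whether a matroid base polytope is uniformly K-stable whenever its barycenter agrees with that of its boundary. The answer is negative. We construct K-unstable matroids that
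\begin{enumerate}
\item[$\bullet$] have an automorphism group transitive on the ground set, so that the two barycenters agree,
\item[$\bullet$] are positroids of arbitrarily high connectivity, and
\item[$\bullet$] are destabilized by a single hyperplane, which splits the base polytope into two matroid base polytopes.
\end{enumerate}
The proof expresses Donaldson's functional, to leading order, as a covariance on a three-dimensional polytope. A second covariance computation shows that for generalized permutohedra even invariance under the full symmetric group does not give stability. Consequently, for all large $n$, the permutohedral variety has an $S_n$-invariant polarization that contains no extremal K\"ahler metric.
\end{abstract}

\maketitle

\tableofcontents

\section{Definition of the functional}
\label{definition-section}

K-stability of a polytope compares the average of a convex function over the boundary with its average over the interior. We first fix the measures involved. Our matroid terminology follows \cite{Oxley}.

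Let $E$ be a finite set with $|E|\geq 2$, and write $x(A):=\sum_{e\in A}x_e$ for $x\in\RR^E$ and $A\subseteq E$. Let $P$ be a rational polytope of dimension $|E|-1$ in a hyperplane $x(E)=r$. Volume $dx$ on this hyperplane is normalized so that the lattice
$$
\Lambda:=\{v\in\ZZ^E: v(E)=0\}
$$
has covolume one. On each facet of $P$, the measure $d\sigma$ is normalized in the same way by the vectors of $\Lambda$ parallel to that facet. Let $V$ be the volume of $P$, and let $\mu:=dx/V$ be the uniform probability measure on $P$.

\begin{defn}
For a continuous function $f$ on $P$, put
$$
D_P(f):=\frac1V\int_{\partial P}\bigl(f-\mu(f)\bigr)\,d\sigma .
$$
Up to a positive factor, this is the toric functional of Donaldson \cite{Donaldson1}. Let $x_0$ be the barycenter of $P$. Following \cite{Tian}, call $P$
\begin{enumerate}
\item[$\bullet$] {\it balanced} if $D_P$ vanishes on affine functions, that is, if $x_0$ is also the barycenter of $(\partial P,d\sigma)$,
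\item[$\bullet$] {\it K-semistable} if $D_P(f)\geq0$ for all rational piecewise affine convex $f$, and
\item[$\bullet$] {\it uniformly K-stable} if it is balanced and
$$
\kappa(P):=\inf_f\frac{D_P(f)}{\mu(f)-f(x_0)}>0,
$$
where the infimum is over those such $f$ that are not affine.
\end{enumerate}
A polytope that is not K-semistable is {\it K-unstable}.
\end{defn}

Every continuous convex function on $P$ is a uniform limit of rational piecewise affine convex functions. Hence any continuous convex $f$ with $D_P(f)<0$ proves that $P$ is K-unstable.

For a matroid $M$ on $E$, the {\it base polytope} $P(M)$ is the convex hull of the indicator vectors of the bases. It has dimension $|E|-1$ exactly when $M$ is connected.

\begin{example}
If $M$ consists of two parallel elements, then $P(M)$ is a unit segment, and
$$
D_{P(M)}(f)=f(0)+f(1)-2\int_0^1f(x)\,dx .
$$
Here K-semistability is the Hermite--Hadamard inequality.
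\end{example}

Balance is the vanishing of the Futaki invariant, and it is plainly necessary for K-semistability. Tian proved that it is sufficient for uniform K-stability of $P(M)$ when the toric variety of $P(M)$ is $\mathbb Q$-Gorenstein \cite[Theorem 1.3]{Tian}. Hypersimplices are treated in the same paper, which leaves the general case open.

\begin{question}[{\cite[\S 8]{Tian}}]
\label{Tian-question}
Is every balanced matroid base polytope uniformly K-stable?
\end{question}

Our main result answers this negatively, even with semistability in place of uniform stability.

\begin{theorem}
\label{main-theorem}
Fix an integer $c\geq1$. For every sufficiently large integer $s$, there is a matroid $M_s$ of rank $r=4s^3$ on a set $E$ of $4s^5$ elements with the following properties.
\begin{enumerate}
\item[(i)] The automorphism group of $M_s$ is transitive on $E$. In particular, $P(M_s)$ is balanced.
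\item[(ii)] $M_s$ is a positroid. In particular, it is representable over $\RR$.
\item[(iii)] $M_s$ is $(c+1)$-connected.
\item[(iv)] For some $F\subset E$, the hyperplane $x(F)=r/2$ splits $P(M_s)$ into two matroid base polytopes, and
$$
D_{P(M_s)}\bigl(\,|x(F)-r/2|\,\bigr)<0 .
$$
\end{enumerate}
Moreover, $\kappa(P(M_s))\to-\infty$ as $s\to\infty$.
\end{theorem}

The proof occupies Sections~\ref{thickening-section}--\ref{split-section}. Section~\ref{comparison-section} discusses related work, and Section~\ref{permutohedra-section} gives the application to permutohedral varieties.

\section{Matroids from generalized permutohedra}
\label{thickening-section}

In this section we build matroid base polytopes that fiber over a fixed polytope of small dimension. The construction is a variant of Helgason's passage from a polymatroid to a matroid \cite{Helgason}.

Let $k\geq2$, and let $Q$ be a $(k-1)$-dimensional polytope in $\{y\in\RR^k:y([k])=0\}$, where $[k]:=\{1,\ldots,k\}$. Put $z(J):=\max_{y\in Q}y(J)$ for $J\subseteq[k]$. One calls $Q$ an {\it integral generalized permutohedron} if $z$ is integer-valued and submodular, and the inequalities $y(J)\leq z(J)$ cut out $Q$ within its hyperplane.

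\begin{defn}
\label{thickening-definition}
Let $Q$ be an integral generalized permutohedron. Let $N\geq3$ and $t$ be integers such that
\begin{equation}
\label{room}
0<t+y_b<N\qquad\text{for all }y\in Q\text{ and }b\in[k].
\end{equation}
Let $E=E_1\sqcup\cdots\sqcup E_k$ be a union of {\it blocks} of size $N$, and write $E_J:=\bigcup_{b\in J}E_b$. Define
$$
\begin{aligned}
\pi(x)&:=\bigl(x(E_1)-t,\ldots,x(E_k)-t\bigr),\\
P(Q;N,t)&:=\{x\in[0,1]^E:\pi(x)\in Q\}.
\end{aligned}
$$
\end{defn}

\begin{proposition}
\label{matroid-proposition}
$P(Q;N,t)$ is the base polytope of a connected matroid of rank $kt$ on $E$.
\end{proposition}

\begin{proof}
By \eqref{room}, the submodular function
$$
J\longmapsto t|J|+z(J)=\max_{y\in Q}\sum_{b\in J}(t+y_b)
$$
is nondecreasing. For $A\subseteq E$, let $J(A)$ be the set of indices of the blocks that meet $A$, and put $\psi(A):=t|J(A)|+z(J(A))$. Since
$$
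J(A\cup B)=J(A)\cup J(B)\quad\text{and}\quad J(A\cap B)\subseteq J(A)\cap J(B),
$$
the function $\psi$ is submodular. It is also integer-valued and nondecreasing, with $\psi(\emptyset)=0$. For any such function, a theorem of Edmonds \cite{Edmonds} says that
$$
\{x\in[0,1]^E:x(A)\leq\psi(A)\text{ for all }A\subseteq E\}
$$
is the convex hull of the indicator vectors of the independent sets of a matroid.

Because $x\geq0$, only the inequalities with $A=E_J$ are needed. One of them is $x(E)\leq kt$, and the face on which this is an equality is $P(Q;N,t)$. By \eqref{room}, the fiber of $\pi$ over each $y\in Q$ has dimension $k(N-1)$. Hence this face is nonempty, so it is the base polytope, and its dimension is $kN-1$.
\end{proof}

\section{Covariance expansion}
\label{covariance-section}

We now evaluate Donaldson's functional on functions pulled back from $Q$.

Let $g_m(u)$ be the lattice volume of the slice $\{x\in[0,1]^m:x([m])=u\}$. Equivalently, $g_m$ is the density of a sum of $m$ independent random variables, each uniform on $[0,1]$. For $y\in Q$, write $u_b:=t+y_b$, and set
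$$
w(y):=\prod_{b=1}^kg_N(u_b),
\qquad
h(y):=N\sum_{b=1}^k\frac{g_{N-1}(u_b)+g_{N-1}(u_b-1)}{g_N(u_b)} .
$$
Let $\EE_w$ and $\Cov_w$ denote expectation and covariance for the probability measure on $Q$ proportional to $w(y)\,dy$. Let $\Cov_Q$ denote covariance for the uniform probability measure on $Q$.

\begin{proposition}
\label{covariance-proposition}
For $P=P(Q;N,t)$ and any continuous function $f$ on $Q$,
\begin{equation}
\label{covariance-equation}
D_P(f\circ\pi)=\Cov_w(f,h)+\frac{\int_{\partial Q}(f-\EE_wf)\,w\,d\sigma}{\int_Qw\,dy}.
\end{equation}
\end{proposition}

\begin{proof}
Mark one element in each block. The functions $y_1,\ldots,y_{k-1}$, together with the $x_e$ for unmarked $e$, form a coordinate system that identifies $\Lambda$ with $\ZZ^{kN-1}$. Therefore $\pi$ pushes the volume on $P$ forward to $w(y)\,dy$. In particular, $V=\int_Qw\,dy$ and $\mu(f\circ\pi)=\EE_wf$.

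Up to sets of measure zero, $\partial P$ is the disjoint union of the faces $x_e=0$, the faces $x_e=1$, and the preimages of the facets of $Q$. Given $e\in E_b$, choose the marking so that $e$ is unmarked. The same coordinates show that the measures $d\sigma$ on the faces $x_e=0$ and $x_e=1$ push forward to
$$
\frac{g_{N-1}(u_b)}{g_N(u_b)}\,w(y)\,dy
\qquad\text{and}\qquad
\frac{g_{N-1}(u_b-1)}{g_N(u_b)}\,w(y)\,dy,
$$
respectively. Their sum over all $e$ is $h(y)w(y)\,dy$, which produces the first term of \eqref{covariance-equation}. On the preimage of a facet of $Q$, the measure $d\sigma$ pushes forward to $w\,d\sigma$. This produces the second term.
\end{proof}

The parameters $N$ and $t$ can be chosen so that the constraints $x_e\leq1$ are negligible and $w$ is almost constant, while $h$ still varies a great deal. These three requirements amount to $t\ll N$, $N\ll t^2$, and $t^3\ll N^2$. Write $|y|^2:=\sum_by_b^2$.

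\begin{theorem}
\label{limit-theorem}
Fix $Q$ and a continuous function $f$ on $Q$, and let $P_s:=P(Q;s^5,s^3)$. Then, as $s\to\infty$,
$$
D_{P_s}(f\circ\pi)=s\cdot\Cov_Q\bigl(f,|y|^2\bigr)+O(1).
$$
\end{theorem}

\begin{proof}
Put $N=s^5$ and $t=s^3$, so that \eqref{room} holds for large $s$. All estimates below are uniform for $y\in Q$.

For $u\geq1$ and $m\geq2$, the slice defining $g_m(u)$ is obtained from a simplex of volume $u^{m-1}/(m-1)!$ by removing the $m$ regions $x_i>1$. Each of these has volume $(u-1)^{m-1}/(m-1)!$. Thus
$$
1-me^{-(m-1)/u}\;\leq\;\frac{(m-1)!\,g_m(u)}{u^{m-1}}\;\leq\;1,
\qquad
\frac{(m-1)!\,g_m(u-1)}{u^{m-1}}\;\leq\;e^{-(m-1)/u}.
$$
For $m\in\{N-1,N\}$ and $u=u_b$, one has $(m-1)/u\sim s^2$. Hence $me^{-(m-1)/u}=O(e^{-s})$.

Since $\sum_by_b=0$,
$$
(N-1)\sum_b\log(1+y_b/t)=O(N/t^2)=O(1/s).
$$
It follows that, for a positive number $w_s$ independent of $y$,
\begin{equation}
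\label{flat-weight}
w(y)=w_s\bigl(1+O(1/s)\bigr).
\end{equation}
Using $\sum_by_b=0$ once more,
$$
\begin{aligned}
h(y)&=\bigl(1+O(e^{-s})\bigr)\,N(N-1)\sum_b\frac1{t+y_b}\\
&=N(N-1)\left(\frac kt+\frac{|y|^2}{t^3}+O(t^{-4})\right)+O(s^7e^{-s})\\
&=\frac{kN(N-1)}t+s|y|^2+o(1).
\end{aligned}
$$
An additive constant does not affect a covariance, so \eqref{flat-weight} gives
$$
\Cov_w(f,h)=s\cdot\Cov_w\bigl(f,|y|^2\bigr)+o(1)=s\cdot\Cov_Q\bigl(f,|y|^2\bigr)+O(1).
$$
By \eqref{flat-weight}, the second term of \eqref{covariance-equation} is also $O(1)$.
\end{proof}

\begin{example}
Let $k=2$, and let $Q$ be the segment $|y_1|\leq c$. The even part of a convex function of $y_1$ is nondecreasing in $|y_1|$, so $\Cov_Q(f,|y|^2)\geq0$ for every convex $f$. Theorem~\ref{limit-theorem} therefore detects no instability with two symmetric blocks.
\end{example}

\section{Application to a hyperplane split}
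\label{split-section}

It remains to find a symmetric $Q$ on which some convex function is negatively correlated with $|y|^2$. Four blocks are enough. Put $\tau:=y_1+y_2$, and define
$$
Q_1:=\{y\in\RR^4:\ y([4])=0,\ \ |y_b|\leq2\text{ for all }b,\ \ |\tau|\leq1\}.
$$
This is a slab around the equator of an octahedron. Let $Q_1^+$ and $Q_1^-$ be its halves $\tau\geq0$ and $\tau\leq0$.

\begin{lemma}
\label{slab-lemma}
The polytopes $Q_1$, $Q_1^+$ and $Q_1^-$ are integral generalized permutohedra.
\end{lemma}

\begin{proof}
In all three cases, $z(J)=2$ when $|J|\in\{1,3\}$, and $z(J)=4$ when $J$ is a pair other than $\{1,2\}$ and $\{3,4\}$. These values are attained at the points $(\pm(2,-2),\pm(2,-2))$. On the two remaining pairs, $z$ takes values in $\{0,1\}$. The inequalities $y(J)\leq z(J)$ include the defining inequalities, so they cut out the polytope.

For submodularity, it suffices to check
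$$
z(J\cup\{i\})+z(J\cup\{j\})\geq z(J\cup\{i,j\})+z(J)
$$
for distinct $i,j\notin J$. The right side is always at most $4$. If $|J|\in\{0,2\}$, the left side equals $4$. If $|J|=1$, at least one of the two pairs on the left has value $4$, and the other has nonnegative value.
\end{proof}

\begin{lemma}
\label{negative-lemma}
One has $\Cov_{Q_1}\bigl(|\tau|,|y|^2\bigr)<0$.
\end{lemma}

\begin{proof}
Use the linear coordinates $(\tau,p,q)$ given by
$$
y=\left(\frac\tau2+p,\ \frac\tau2-p,\ -\frac\tau2+q,\ -\frac\tau2-q\right).
$$
Then $|y|^2=\tau^2+2p^2+2q^2$. For fixed $\tau\in[-1,1]$, the point $(p,q)$ is uniform on the square $|p|,|q|\leq2-|\tau|/2$. The conditional expectation of $|y|^2$ is therefore
$$
\tau^2+\frac43\left(2-\frac{|\tau|}2\right)^2=4+\frac43\bigl(1-|\tau|\bigr)^2=:\phi(|\tau|),
$$
and $\phi$ is strictly decreasing on $[0,1]$. If $a,a'$ are independent copies of $|\tau|$, the covariance in question is
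$$
\tfrac12\,\EE\bigl[(a-a')(\phi(a)-\phi(a'))\bigr].
$$
The quantity in brackets is almost surely negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}]
Put $Q:=cQ_1$, $N:=s^5$ and $t:=s^3$. Take $s$ large enough that \eqref{room} holds, $t\geq c$, and $N\geq2t$. By Lemma~\ref{slab-lemma} and Proposition~\ref{matroid-proposition}, $P:=P(Q;N,t)$ is the base polytope of a connected matroid $M_s$ of rank $r=4t$.

\medskip\noindent
{\bf Proof of (i).} The polytope $P$ is preserved by all permutations within blocks. It is also preserved by the permutations $(1\,2)$ and $(1\,3)(2\,4)$ of the blocks, since these preserve $Q$. Together they generate a transitive group. This group fixes the barycenters of both $P$ and $\partial P$, and it has only one fixed point in the hyperplane $x(E)=r$.

\medskip\noindent
{\bf Proof of (ii).} A matroid on a cyclically ordered set is a positroid if and only if its base polytope is cut out of the hyperplane $x(E)=r$ by upper bounds on sums $x(I)$ over cyclic intervals $I$. This criterion is due to Lam and Postnikov; see \cite[\S 5]{ARW}. Arrange $E_1,E_2,E_3,E_4$ consecutively on a circle. Every defining inequality of $P$ is an upper bound on $x(I)$, where $I$ is a singleton, a block, the set $E_1\cup E_2$, or the complement of one of these. All of them are cyclic intervals.

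\medskip\noindent
{\bf Proof of (iii).} The connectivity function
$$
\lambda(A):=\rank(A)+\rank(E\setminus A)-r
$$
is the length of the interval of values of $x(A)$ on $P$. We must show that
$$
\lambda(A)\geq\min(|A|,|E\setminus A|,c).
$$
Put $j_b:=\min(|E_b\cap A|,|E_b\setminus A|)$ and $j:=\sum_bj_b$. The fiber $\pi^{-1}(0)$ in $P$ is a product of four hypersimplices, on which $x(A)$ varies by $\sum_b\min(j_b,t)\geq\min(j,c)$. So we may assume that $j<\min(|A|,|E\setminus A|,c)$.

Then $A$ differs in exactly $j$ elements from some $E_J$ with $\emptyset\neq J\neq[4]$. The width of $Q$ in the direction $y(J)$ is at least $2c$, so $\lambda(E_J)\geq2c$. Adding or removing one element changes $\lambda$ by at most $1$. Hence $\lambda(A)\geq2c-j>c$.

\medskip\noindent
{\bf Proof of (iv).} Take $F:=E_1\cup E_2$, so that $x(F)-r/2=\tau\circ\pi$. The two halves of $P$ are the polytopes $P(cQ_1^\pm;N,t)$. These are matroid base polytopes by Lemma~\ref{slab-lemma} and Proposition~\ref{matroid-proposition}. For $f:=|\tau|\circ\pi$, Theorem~\ref{limit-theorem} gives
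$$
D_P(f)=s\,c^3\,\Cov_{Q_1}\bigl(|\tau|,|y|^2\bigr)+O(1),
$$
which tends to $-\infty$ by Lemma~\ref{negative-lemma}. Finally, $f(x_0)=0$ and $0<\mu(f)\leq c$, so $\kappa(P)\to-\infty$ as well.
\end{proof}

\begin{remark}
By (ii) and White's normality theorem \cite{White}, the polarized toric variety of $P(M_s)$ is a torus orbit closure in a complex Grassmannian, in its Pl\"ucker embedding. The split in (iv) degenerates it to a union of two toric varieties of matroids. By \cite[\S 4.2]{Donaldson1}, the sign of $D_P(f)$ says that this degeneration is destabilizing.
\end{remark}

\section{Comparison to earlier stability results}
\label{comparison-section}

For anticanonical polarizations, balance is the only obstruction. Wang and Zhu \cite{WangZhu} proved that a toric Fano manifold with vanishing Futaki invariant is K\"ahler--Einstein, and Berman and Berndtsson \cite{BB} extended this to singular varieties. The toric variety of a connected matroid has Picard group $\ZZ$ \cite[Lemma 4.1]{Tian}. If it is $\mathbb Q$-Gorenstein, its polarization is therefore proportional to the anticanonical class. Theorem~\ref{main-theorem} shows that the $\mathbb Q$-Gorenstein hypothesis in \cite[Theorem 1.3]{Tian} cannot be dropped.

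Tian also studies how far stability can be read from the barycenters of the lattice points in the dilates $mP(M)$. For connected split matroids in the $\mathbb Q$-Gorenstein class, the case $m=1$ suffices \cite[Theorem 5.1]{Tian}. For the unstable matroids $M_s$, by contrast, transitivity places the lattice barycenter of $mP(M_s)$ at $mx_0$ for every $m$.

Outside the class of matroid polytopes, balanced K-unstable polytopes were known from the start. Donaldson \cite[\S 7.2]{Donaldson1} obtained polygons of this kind by cutting the corners of a triangle along edges that carry very little lattice measure. That device needs large primitive normal vectors, whereas every facet of a matroid base polytope has a $\{0,1\}$-normal.

Proposition~\ref{covariance-proposition} is a polyhedral version of a familiar reduction for fibrations, in which a large manifold is replaced by a small polytope with two weight functions; see, for example, Apostolov, Calderbank, Gauduchon and T{\o}nnesen-Friedman \cite{ACGT}. What is particular to our argument is the scaling in Theorem~\ref{limit-theorem}, together with the negative correlation in Lemma~\ref{negative-lemma}.

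We have not tried to minimize the size of $M_s$. These matroids have large uniform minors, so the following remains open.

\begin{question}
Is every balanced base polytope of a graphic matroid K-semistable? Is this true for binary matroids?
\end{question}

\section{Permutohedra with full symmetry}
\label{permutohedra-section}

The only matroid base polytopes invariant under all permutations of the coordinates are the hypersimplices $\Delta(r,n)$, and these are stable \cite[\S 7]{Tian}. One might therefore expect $S_n$-invariance to force stability for generalized permutohedra too. This already fails for the Minkowski sum of a hypersimplex and a dilated simplex.

For integers $2\leq\rho\leq n-2$, define
$$
R(n,\rho):=\{y\in\RR^n:\ y([n])=0,\ \ y_i\geq-1\text{ for all }i,\ \ y(J)\leq\rho\text{ for all }J\subseteq[n]\}.
$$
These inequalities say that $y(J)\leq\min(\rho,n-|J|)$ for all nonempty $J$. By Rado's theorem \cite{Rado}, $R(n,\rho)$ is thus the convex hull of the permutations of
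$$
(\rho,0,\ldots,0,\underbrace{-1,\ldots,-1}_{\rho}).
$$
It is a translate of $\rho\,\Delta(1,n)+\Delta(n-\rho,n)$.

\begin{theorem}
\label{symmetric-theorem}
Fix $0<\delta<1/e$. Let $\rho:=\lfloor\delta n\rfloor$ and $f(y):=\sum_i\max(y_i,0)^2$. Then
$$
\lim_{n\to\infty}\frac1n\,D_{R(n,\rho)}(f)
$$
exists and is negative. In particular, $R(n,\rho)$ is K-unstable for all large $n$.
\end{theorem}

The reason is again a negative covariance. When the number of negative coordinates increases, they share roughly the same total mass, and so they reach the facets $y_i=-1$ less often. At the same time the positive coordinates become fewer and larger, which increases $f$. The proof needs a local limit estimate, and is carried out in Section~\ref{appendix}.

Recall that the {\it permutohedral variety} $X_n$ is the smooth projective toric variety whose fan is cut out by the hyperplanes $x_i=x_j$ in $\RR^n/\RR(1,\ldots,1)$.

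\begin{corollary}
\label{metric-corollary}
For all large $n$, the variety $X_n$ has an $S_n$-invariant ample class that contains no K\"ahler metric of constant scalar curvature, and no extremal K\"ahler metric.
\end{corollary}

\begin{proof}
Choose $R=R(n,\rho)$ with $D_R(f)<0$. Let $\Pi$ be the convex hull of the permutations of $(1,\ldots,n)$, and put $R_\epsilon:=R+\epsilon\Pi$. For $\emptyset\neq J\subsetneq[n]$, the face of $R_\epsilon$ that maximizes $y(J)$ is the sum of the corresponding faces of $R$ and $\epsilon\Pi$. It varies continuously with $\epsilon\geq0$, within parallel hyperplanes. Every facet of $R_\epsilon$ is one of these faces, and the faces that are not facets have $\sigma$-measure zero. Hence $D_{R_\epsilon}(f)\to D_R(f)$ as $\epsilon\to0$.

For small rational $\epsilon>0$, a dilate of $R_\epsilon$ is thus a K-unstable, $S_n$-invariant lattice polytope whose normal fan is the fan of $X_n$. It defines an $S_n$-invariant ample class. By \cite[\S 4.2]{Donaldson1}, the polarized manifold is not K-semistable. A polarized manifold whose class contains a metric of constant scalar curvature is K-semistable \cite{Donaldson2}, so there is no such metric.

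An extremal metric can be taken to be invariant under the compact torus \cite{Calabi}. Its scalar curvature is then an affine function on the polytope, and this function is constant when the polytope is balanced \cite[\S 3]{Donaldson1}. Our polytope is balanced by symmetry, so there is no extremal metric either.
\end{proof}

\section{Appendix: a local limit estimate}
\label{appendix}

Here we prove Theorem~\ref{symmetric-theorem}, in three steps.

\medskip\noindent
\emph{Step 1.} Reduce to the facets $y_i=-1$, and then to a measure in two variables.

\medskip\noindent
\emph{Step 2.} Rewrite this measure using densities of sums of independent random variables, by Cram\'er's method of exponential tilting.

\medskip\noindent
\emph{Step 3.} Pass to the Gaussian limit.

\subsection{Reduction to two variables}

Put $R:=R(n,\rho)$. Let $\alpha$ and $\beta$ be the restrictions of $d\sigma/V$ to the facets $y_i=-1$ and to the facets $y(J)=\rho$, respectively. These lie at lattice distances $1$ and $\rho$ from the origin. As in Zhou and Zhu \cite{ZhouZhu}, we apply the divergence theorem to a radial vector field, namely $(f-\mu(f))\,y$. Since $f$ is $C^1$ and positively homogeneous of degree $2$, this gives
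$$
\alpha(f-\mu(f))+\rho\,\beta(f-\mu(f))=2\mu(f).
$$
Consequently,
\begin{equation}
\label{radial}
D_R(f)=\left(1-\frac1\rho\right)\alpha(f-\mu(f))+\frac{2\mu(f)}\rho .
\end{equation}
It suffices to show that $\mu(f)=O(n)$, and that $\alpha(f-\mu(f))/n$ has a negative limit.

Almost every point, for either $\mu$ or $\alpha$, has no zero coordinate. Let $m$ be the number of its negative coordinates, let $p:=n-m$, and let $S:=\sum_i\max(y_i,0)$. Then $1\leq m\leq n-1$ and $0\leq S\leq\rho$. The positive coordinates range over a simplex with sum $S$. The absolute values of the negative coordinates range over the slice of $[0,1]^m$ with sum $S$. Using lattice coordinates as in Proposition~\ref{covariance-proposition}, one finds that $\mu$ and $\alpha$ push forward under $(m,S)$ to
\begin{equation}
\label{pushforwards}
\frac1V\binom nm g_m(S)\frac{S^{p-1}}{(p-1)!}\,dS
\quad\text{and}\quad
\frac1V\binom nm m\,g_{m-1}(S-1)\frac{S^{p-1}}{(p-1)!}\,dS .
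\end{equation}
Here $g_0$ denotes the unit point mass at $0$.

For both measures, the positive coordinates are uniform on their simplex once $S$ and the signs are given. The conditional expectation of $f$ is therefore
$$
F(m,S):=\frac{2S^2}{p+1}.
$$

\subsection{Exponential tilting}

For $\theta\geq-1$, put $A:=\int_0^1e^{-\theta x}\,dx$. Let $u$ and $v$ be the mean and variance of a random variable $X$ with density $e^{-\theta x}/A$ on $[0,1]$. Set
$$
\lambda:=(Au)^{-1/2},\qquad a:=\frac A{A+1/\lambda},
$$
so that $0<a<1$ and $au=(1-a)/\lambda$. This common value is continuous in $\theta$. It equals $1/e$ at $\theta=-1$, where $A=e-1$ and $Au=1$, and it tends to $0$ as $\theta\to\infty$. We may therefore fix $\theta>-1$ such that
\begin{equation}
\label{centering}
au=\frac{1-a}\lambda=\delta .
\end{equation}
Since $Au=\int_0^1xe^{-\theta x}\,dx$ is strictly decreasing in $\theta$, we have $\lambda>1$. Thus $\eta:=\theta+\lambda$ is positive. The sign in Theorem~\ref{symmetric-theorem} will come from the inequality
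\begin{equation}
\label{chi}
\chi:=\frac{u(1-u)}v-1=\frac{\EE[X(1-X)]}v>0 .
\end{equation}

Let $\phi_m$ be the density of a sum of $m$ independent copies of $X$, with $\phi_0=g_0$. Let $\gamma_p$ be the density of a sum of $p$ independent exponential variables of rate $\lambda$. Then
$$
g_m(S)=A^me^{\theta S}\phi_m(S),\qquad
\frac{S^{p-1}}{(p-1)!}=\lambda^{-p}e^{\lambda S}\gamma_p(S).
$$
For a function $H$ of $(m,S)$, define
$$
\langle H\rangle:=\sum_{m=1}^{n-1}\binom nm a^m(1-a)^p\int_0^\rho H(m,S)\,\sqrt n\,\gamma_p(S)\,e^{-\eta(\rho-S)}\,dS .
$$
Also define $K:=e^{-\theta}/A$, the signed measure $\alpha':=\alpha-Kan\,\mu$, and the functions
$$
\Phi(m,S):=\sqrt n\,\phi_m(S),\qquad
\Psi(m,S):=m\,\phi_{m-1}(S-1)-an\,\phi_m(S).
$$
Since $\mu$ has total mass $1$, formula \eqref{pushforwards} becomes
\begin{equation}
\label{bracket-formulas}
\mu(H)=\frac{\langle H\Phi\rangle}{\langle\Phi\rangle},
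\qquad
\alpha'(H)=K\sqrt n\;\frac{\langle H\Psi\rangle}{\langle\Phi\rangle}.
\end{equation}

\subsection{The Gaussian limit}

Write $m=an+\xi\sqrt n$ and $S=\rho-\zeta$. Call $m$ {\it central} if $|m-an|\leq n^{2/3}$. In what follows, $C$ denotes constants depending only on $\theta$. Convergence of functions means convergence as $n\to\infty$, uniformly for bounded $(\xi,\zeta)$.

Let $\nn$ be the standard normal density. We use the Edgeworth expansion for densities \cite[\S XVI.2, Theorem 1]{Feller}. For a random variable with bounded density, mean $u$, variance $v$, and finite third absolute moment, it says that the density of a sum of $m$ independent copies is
\begin{equation}
\label{Edgeworth}
\frac{\nn(x)}{\sqrt{mv}}\left(1+\frac{c_3(x^3-3x)}{\sqrt m}\right)+o\!\left(\frac1m\right),
\qquad x:=\frac{S-mu}{\sqrt{mv}},
\end{equation}
uniformly in $S$, for a constant $c_3$. This applies to $\phi_m$, and also to $\gamma_p$ with the corresponding mean and variance.

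\begin{lemma}
\label{local-lemma}
There are positive functions $G_1,G_2$, each a multiple of a centered Gaussian density, such that
$$
\Phi\to G_1(\xi),\qquad\sqrt n\,\gamma_p(S)\to G_2(\xi),\qquad\Psi\to-\chi\,\xi\,G_1(\xi).
$$
For large $n$, central $m$, and all $S$, one has $\Phi\leq C$, $\sqrt n\,\gamma_p(S)\leq C$, and $|\Psi|\leq C(1+|\xi|)$.
\end{lemma}

\begin{proof}
By \eqref{centering},
$$
x=\frac{S-mu}{\sqrt{mv}}\to-\frac{u\xi}{\sqrt{av}},
\qquad
\frac{S-p/\lambda}{\sqrt p/\lambda}\to\frac\xi{\sqrt{1-a}} .
$$
The assertions about $\Phi$ and $\gamma_p$ now follow from \eqref{Edgeworth}, with
$$
G_1(\xi)=\frac1{\sqrt{av}}\,\nn\!\left(\frac{u\xi}{\sqrt{av}}\right),
\qquad
G_2(\xi)=\frac\lambda{\sqrt{1-a}}\,\nn\!\left(\frac\xi{\sqrt{1-a}}\right).
$$

Next, write
$$
\Psi=\xi\,\Phi+m\bigl(\phi_{m-1}(S-1)-\phi_m(S)\bigr).
$$
Replacing $(m,S)$ by $(m-1,S-1)$ replaces $x$ by
$$
\left(x-\frac{1-u}{\sqrt{mv}}\right)\sqrt{\frac m{m-1}} .
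$$
All derivatives of $\nn$ decay rapidly. So \eqref{Edgeworth}, Taylor's formula, and the identity $\nn'(x)=-x\,\nn(x)$ give
$$
m\bigl(\phi_{m-1}(S-1)-\phi_m(S)\bigr)=\frac{1-u}v\,x\,\nn(x)+o(1),
$$
uniformly in $S$. The right side is bounded, and it converges to $-\frac{u(1-u)}v\,\xi\,G_1(\xi)$. Adding $\xi\,\Phi$ proves both assertions about $\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric-theorem}]
Put
$$
F_0:=\frac{2\delta^2n}{1-a},\qquad H:=\frac{F-F_0}{\sqrt n}.
$$
For large $n$, the first derivatives of $F$ are bounded when $m$ is central and $0\leq S\leq n$. Hence $|H|\leq C(1+|\xi|+\zeta)$ for central $m$ and $0\leq S\leq\rho$. By \eqref{centering}, one also has $H\to2\xi/\lambda^2$.

Consider the four brackets $\langle\Phi\rangle$, $\langle H\Phi\rangle$, $\langle\Psi\rangle$ and $\langle H\Psi\rangle$. By Hoeffding's inequality, the noncentral $m$ have total binomial probability at most $2\exp(-2n^{1/3})$. For each such $m$, the integral over $S$ is bounded by a polynomial in $n$. Indeed, the densities $\phi_m,\gamma_p$ with $m,p\geq1$ are uniformly bounded, $\phi_0$ has mass $1$, and $F\leq n^2$. The noncentral terms therefore tend to $0$.

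Under the binomial distribution, $\xi$ has bounded moments of every order, and it converges in law to a centered normal variable $\Xi$ of variance $a(1-a)$. For central $m$, Lemma~\ref{local-lemma} bounds each integrand by $C(1+|\xi|+\zeta)^2e^{-\eta\zeta}$. We may thus pass to the limit in each bracket. Setting
$$
I_j:=\frac1\eta\,\EE\bigl[\Xi^jG_1(\Xi)G_2(\Xi)\bigr],
$$
we have $I_0>0$, $I_1=0$ and $I_2>0$, and we obtain
$$
\langle\Phi\rangle\to I_0,\qquad
\langle H\Phi\rangle\to0,\qquad
\langle\Psi\rangle\to0,\qquad
\langle H\Psi\rangle\to-\frac{2\chi}{\lambda^2}\,I_2 .
$$

By \eqref{bracket-formulas}, $\mu(H)\to0$, so $\mu(f)=F_0+\sqrt n\,\mu(H)=O(n)$. The measures $\alpha$ and $\alpha'$ differ by a multiple of $\mu$, so they agree on $f-\mu(f)$. Therefore
$$
\frac{\alpha(f-\mu(f))}n=\frac{\alpha'(H)-\alpha'(1)\,\mu(H)}{\sqrt n}
\;\longrightarrow\;-\frac{2K\chi}{\lambda^2}\cdot\frac{I_2}{I_0}.
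$$
This limit is negative by \eqref{chi}. By \eqref{radial}, it is also the limit of $D_R(f)/n$.
\end{proof}

\end{document}
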